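\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{rem}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\Z}{\mathbb{Z}}

\title{A note on the integrable cases of some homogeneous Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when $\frac12 r^n(p_r^2+p_\varphi^2/r^2)+r^mU(\varphi)$, with real exponents, $n\neq2$ and $U$ a real trigonometric polynomial, has a second integral which is polynomial in the momenta, of any degree. Leaving aside potentials which are polynomial in flat coordinates, the integrable cases separate in polar or parabolic coordinates, with exactly two exceptions, whose integrals are quartic. For $U=-\cos\varphi$ and integer exponents the list is completed to include the polynomial potentials.
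\end{abstract}

\section{Introduction}

A Hamiltonian system with two degrees of freedom is {\em completely integrable} when it has a first integral independent of $H$, and {\em superintegrable} when it has two. One usually asks for integrals which are polynomial in the momenta. Those of degree two come from separation of variables and are easily found. Higher degrees have mostly been searched one at a time (see the review \cite{hiet}), which cannot show that a list of examples is complete. Differential Galois theory deals with all degrees at once, but gives only necessary conditions.

Szumi\'nski, Maciejewski and Przybylska \cite{smp} applied this theory to
\be\label{ham}
H=\frac12\, r^n\left(p_r^2+\frac{p_\varphi^2}{r^2}\right)+r^mU(\varphi),
\ee
with $m$ and $k=m-n\neq0$ integers. For $U=-\cos\varphi$ their conditions leave eight isolated cases and the infinite family $k=-2(mp+1)$, $p\in\Z$. They gave integrals for six of the eight and for $k=-2$, and offered numerical evidence of chaos in some of the rest. Fordy \cite{fordy} observed that the metric is flat, showed that the four superintegrable cases separate in parabolic coordinates, and placed them in families with quadratic integrals (see also \cite{ranada}).

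Here we ask the converse question: which systems (\ref{ham}) are integrable at all? We allow real exponents, any real trigonometric polynomial $U$ and integrals of any degree. Theorem \ref{main} gives the answer whenever the potential is not a polynomial in the flat coordinates. Fordy's parabolic coordinates account for every case which is not polar, except for two with quartic integrals. These two come from classical systems by coupling constant metamorphosis \cite{ccm,hiet,kprs}, so we claim no novelty for their integrability. What is new is that there are no others.

The closest earlier classifications are due to Combot \cite{combot1,combot2}, for real analytic potentials of negative integer degree on the punctured plane. In those degrees he allows more general potentials and integrals than we do. Potentials consisting of one monomial with integer exponents were classified by Combot, Maciejewski and Przybylska \cite{cmp}. We borrow the passage to a dominant monomial from \cite{cmp,combot3}, and expansion about a radial orbit from \cite{yoshida,combot1}. We do not classify homogeneous {\em polynomial} potentials, for which see \cite{mp,bcs}.

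Section \ref{sect-flat} introduces flat coordinates, lists the integrable potentials and states the theorem. Section \ref{sect-cond} derives conditions on an integral, and Sections \ref{sect-neg} and \ref{sect-pos} solve them. In Section \ref{sect-polar} we return to $(r,\varphi)$ and compare with \cite{smp,fordy}.

\section{Flat Coordinates and the Integrable Potentials}\label{sect-flat}

\subsection{Transformation to Flat Coordinates}

As in \cite{fordy}, we assume $n\neq2$ and put
$$
\rho=\frac{2\,r^{1-n/2}}{|2-n|},\qquad \theta=\frac{(2-n)\varphi}{2},\qquad x+iy=\rho e^{i\theta}.
$$
Then
$$
H=\tfrac12(p_x^2+p_y^2)+V,\qquad V=\rho^dW(\theta),\qquad d=\frac{2m}{2-n}.
$$
The trigonometric polynomial $W$ may have any period, so we work on the universal cover of the punctured plane. With $z=(x+iy)/\sqrt2$ and $w=\bar z$,
\be\label{Vzw}
H=T+V,\qquad T=p_zp_w,\qquad V=\sum_\mu c_\mu z^{(d+\mu)/2}w^{(d-\mu)/2},\qquad c_{-\mu}=\bar c_\mu .
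\ee
The sum is finite, and we call the real numbers $\mu$ the {\em frequencies} of $V$.

An {\em integral} will always be polynomial in the momenta, with smooth coefficients on some open set. We call $V$ {\em integrable} if it has an integral which is not a polynomial in $H$.

\subsection{The List}

If $W$ is constant then $p_\theta$ is an integral, and if $d=-2$ then $\frac12p_\theta^2+W$ is one.

For the other cases put $x+iy=(\xi+i\eta)^j/j$ and $V=P(\xi,\eta)/(\xi^2+\eta^2)^{j-1}$. Up to a change of time, the motion on $H=E$ is the zero energy motion of
\be\label{ccm}
\tfrac12(p_\xi^2+p_\eta^2)+P-E(\xi^2+\eta^2)^{j-1}.
\ee
An integral of (\ref{ccm}) which is polynomial in $E$ therefore becomes an integral of $H$ on replacing $E$ by $H$ \cite{ccm}. In each of the following cases this is checked by differentiation.

\medskip\noindent{\bf (a)} For $j=2$ and $P=c_1\xi^\nu+c_2\eta^\nu$, with $\nu$ a positive integer, we have $d=\nu/2-1$. The system separates in the parabolic coordinates $(\xi,\eta)$, with
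$$
F=p_\eta^2+2c_2\eta^\nu-2H\eta^2 .
$$

\noindent{\bf (b)} For $j=2$ and $P=c(2\xi^3+\xi\eta^2)$, the system (\ref{ccm}) is an integrable H\'enon--Heiles system. Here $V$ is a multiple of $\rho^{1/2}(7\cos\frac\theta2+\cos\frac{3\theta}2)$, and
$$
F=4cp_\eta(\eta p_\xi-\xi p_\eta)+c^2\eta^2(4\xi^2+\eta^2)-8cH\xi\eta^2-6H(p_\eta^2-2H\eta^2).
$$

\noindent{\bf (c)} For $j=3$ and $P=c_1\xi^2+c_2\eta^2$, with $c_1\neq c_2$, it is the Garnier system. Here $V$ is a multiple of $\rho^{-2/3}(c+\cos\frac{2\theta}3)$, with $c$ arbitrary, and
$$
F=H(\xi p_\eta-\eta p_\xi)^2+(c_1-c_2)\left(p_\xi^2+2c_1\xi^2-2H\xi^2(\xi^2+\eta^2)\right).
$$

\begin{theorem}\label{main}
Let $d\neq-2$ be real and let $W$ be a nonconstant real trigonometric polynomial, of any period. Suppose that $V=\rho^dW(\theta)$ is not a polynomial in $x,y$. Then $V$ is integrable if and only if, after a shift of $\theta$, it is one of (a), (b), (c). In cases (b) and (c), the least degree of an integral independent of $H$ is four.
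\end{theorem}

Sufficiency has just been shown. In Sections \ref{sect-cond}--\ref{sect-pos} we assume that $V$ satisfies these hypotheses and is integrable. We may shift $\theta$ and multiply $V$ by any nonzero real constant.

\section{Conditions on a First Integral}\label{sect-cond}

\subsection{The Form of the Integral}

Let $X=\{\cdot\,,T\}=p_w\pa_z+p_z\pa_w$ and $L=zp_z-wp_w=-ip_\theta$. The even and odd parts of an integral are separately conserved. We may therefore write $I=\sum_{h\geq0}I_h$, with $I_h$ homogeneous of degree $N-2h$ in the momenta, and
\be\label{chain}
XI_0=0,\qquad XI_{h+1}=-\{I_h,V\}.
\ee
The first equation says that $I_0$ is a Killing tensor, so it is a polynomial in $p_z,p_w,L$. From now on, $N$ is the {\em least} degree of an integral which is not a polynomial in $H$.

\begin{lemma}\label{form}
There is a real integral $I$ of degree $N$ whose leading term $I_0=L^aQ(p_z,p_w)$ is not a constant multiple of a power of $T$. The coefficients of $I_h$ are finite sums of monomials $z^\sigma w^\tau$, with real exponents and $\sigma+\tau=a+hd$. The only exception is that, for $d\leq0$, $I$ may also contain terms $H^j\log z$ and $H^j\log w$ with $2j<N$.
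\end{lemma}

\begin{pf}
Let $\cal R$ be the ring of finite sums of terms $z^\sigma w^\tau(\log z)^i(\log w)^j$. If $u=\sum_i u_ip_z^ip_w^{j-i}$, the coefficients of $Xu$ are $\pa_zu_i+\pa_wu_{i-1}$. They determine $\pa_z^{i+1}u_i$ and $\pa_w^{j-i+1}u_i$, and hence every derivative of $u_i$ of order $j+1$. Since $\cal R$ is closed under integration, induction on $h$ shows that every integral has coefficients in $\cal R$.

By minimality, the leading term is not a multiple of a power of $T$. Equations (\ref{chain}) preserve $\sigma+\tau-hd$, so we may keep one value $a$ of this quantity, and then take the real or imaginary part.

The formal derivatives with respect to $\log z$ and $\log w$ commute with $\pa_z,\pa_w$ and annihilate $V$ and $I_0$. They send $I$ to integrals of lower degree, which must be polynomials in $H$. If one of these is nonzero, then $a+hd=0$ for some $h\geq1$, so $d\leq0$.
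\end{pf}

On $T=1$ put $p_w=e^{i\phi}$, $p_z=e^{-i\phi}$. Then $Q$ is, up to a constant factor, a real trigonometric polynomial in $\phi$. Let $b\geq0$ be its highest frequency. As $Q$ is homogeneous in the momenta, $Q(\phi)$ is a constant times a product of $b$ factors $\sin(\phi-\phi_i)$, and $N\equiv a+b\pmod 2$. Lemma \ref{form} gives $(a,b)\neq(0,0)$.

\subsection{Periods along Straight Lines}

On a complex line $z=z_0+p_wt$, $w=w_0+p_zt$, with $L\neq0$, let $\oint$ denote integration over Pochhammer's double loop about the points $z=0$ and $w=0$. Every element of $\cal R$ is single valued along this loop. The substitution $u=zp_z/L$ gives Pochhammer's beta integral \cite[\S12.43]{ww}, so
\be\label{beta}
\oint z^\sigma w^\tau\,dt=\frac{C\,L^{\sigma+\tau+1}\,p_z^{-\sigma-1}p_w^{-\tau-1}}{\Gamma(-\sigma)\Gamma(-\tau)\Gamma(\sigma+\tau+2)},\qquad C=C(\sigma,\tau)\neq0 .
\ee

\begin{lemma}\label{period}
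Suppose that $\{I_0,Y\}=XJ$, where $Y$ and $J$ are Laurent polynomials in the momenta with coefficients in $\cal R$, and that $\oint Y\,dt=L^sf(\phi)$ on $T=1$. Then
\be\label{ode}
aQf'=sQ'f .
\ee
If $s>0$ and $f$ is a nonzero finite sum of exponentials, then $a>0$, the number $sb/a$ is an integer, and $f=cQ^{s/a}$ is a constant times a product of $sb/a$ factors $\sin(\phi-\phi_i)$.
\end{lemma}

\begin{pf}
The flow of $I_0$ commutes with the free motion, so $\{I_0,\oint Y\,dt\}=\oint XJ\,dt=0$. This is (\ref{ode}). If $a=0$ it makes $Q$ constant, which is excluded. Hence $f=cQ^{s/a}$, and the rest follows because $f$ is entire.
\end{pf}

The {\em class} of $z^\sigma w^\tau$ is $(\sigma,\tau)$ modulo $\Z^2$. We call it {\em fractional} if neither exponent is an integer. Both $X$ and $\{I_0,\cdot\,\}$ preserve classes, so by (\ref{chain}) we may take for $Y$ the part of $V$ in any one class, with $s=d+1$. If the class is fractional and $d>-2$, the Fourier coefficients of $f$ are nonzero multiples of the corresponding $c_\mu$, by (\ref{beta}).

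\subsection{The Dominant Monomial}\label{sect-top}

Let $\ell>0$ be the highest frequency of $V$. The corresponding monomial is $z^\alpha w^\beta$, with $\alpha=(d+\ell)/2$ and $\beta=(d-\ell)/2$. We normalise its coefficient to $1$.

\begin{lemma}\label{top}
We have $d>-1$ and $\beta>-1$. If neither $\alpha$ nor $\beta$ is an integer, then $\beta\geq-\frac12$.
\end{lemma}

\begin{pf}
Give $z,p_w$ spin $1$ and $w,p_z$ spin $-1$. Define the {\em excess} of a term of $I_h$ to be its spin minus $h\ell$. The largest excess is at least $b\geq0$, while the logarithmic terms have negative excess. By (\ref{chain}), the terms of largest excess form an integral $I^*$ of
$$
H^*=T+z^\alpha w^\beta=\frac{AB+M}{zw},\qquad A=zp_z,\quad B=wp_w,\quad M=z^{\alpha+1}w^{\beta+1}.
$$
Since both $\sigma+\tau-hd$ and the excess are fixed, $I^*$ is a monomial in $z,w$ times a polynomial in $A,B,M$. This polynomial is homogeneous if $M$ is given degree two.

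Divide $I^*$ by the highest possible power of $H^*$. The leading term of the quotient is a Killing tensor of definite degree and spin, so we may take it to be $L^{a_1}p_z^{b_1}p_w^{b_2}$. The quotient is then
$$
z^{-b_1}w^{-b_2}\,G(A,B,M),\qquad G(A,B,0)=(A-B)^{a_1}A^{b_1}B^{b_2},
$$
and $G_0(A,B)=G(A,B,-AB)$ is not zero. The spin $b_2-b_1$ is nonnegative. It vanishes only if $b=0$ and $I^*$ begins with $I_0$, in which case $a_1=a>0$.

With a prime denoting $zw\,d/dt$, the motion of $H^*$ satisfies
$$
A'=AB-\alpha M,\qquad B'=AB-\beta M,\qquad z'=Bz,\qquad w'=Aw .
$$
Restricting to $H^*=0$ gives
\be\label{G0}
AB\big((\alpha+1)\pa_A+(\beta+1)\pa_B\big)G_0=(b_1B+b_2A)\,G_0 .
\ee
Let $A^{j_1}$ and $B^{j_2}$ be the highest powers of $A$ and $B$ which divide $G_0$. The lowest terms of (\ref{G0}), and the degree of $G_0$, give
\be\label{j1j2}
b_1=(\alpha+1)j_1,\qquad b_2=(\beta+1)j_2,\qquad j_1+j_2\leq a_1+b_1+b_2 .
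\ee

Suppose $b_2=0$. Then $b_1=0$, $a_1>0$ and $G_0=c\,((\beta+1)A-(\alpha+1)B)^{a_1}$. This agrees with $(A-B)^{a_1}$ when $AB=0$, so $|\alpha+1|=|\beta+1|$. That means $\ell=0$ or $d=-2$, and both are excluded. Hence $b_2>0$, so $j_2>0$ and $\beta>-1$. In particular $d>-2$.

Now suppose that neither $\alpha$ nor $\beta$ is an integer. Equation (\ref{ode}), applied to our integral of $H^*$, gives $a_1\ell=(d+1)(b_2-b_1)$, while (\ref{j1j2}) gives
\be\label{ineq}
a_1+\alpha j_1+\beta j_2\geq0 .
\ee
If $d\leq-1$, then $\alpha$ and $\beta$ both lie in $(-1,0)$, so these relations apply. The first forces $a_1=0$, which contradicts (\ref{ineq}). Thus $d>-1$ in all cases. Multiplying (\ref{ineq}) by $\ell$ and eliminating $a_1$, we find
$$
(\alpha+1)(2\beta+1)j_2\geq(\beta+1)(2\alpha+1)j_1\geq0,
$$
since $2\alpha>d>-1$. Therefore $\beta\geq-\frac12$.
\end{pf}

It follows that $\ell<d+2$, and that every exponent in (\ref{Vzw}) is greater than $-1$.

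\section{Potentials of Degree $d\leq0$}\label{sect-neg}

\subsection{Reduction to Three Terms}

Here $-1<d\leq0$ and $\ell<2$. By Lemma \ref{period}, the function $f$ of each fractional class in $V$ is either constant or a multiple of $\sin(\phi-\phi_0)$.

If $d=0$, every nonconstant monomial of $V$ is fractional. Hence $V=c+c'\cos(\theta-\theta_0)$, which is case (a) with $\nu=2$.

Let $-1<d<0$. If $\ell\geq1$, then $-1<\beta<-\frac12$ and $0<\alpha<1$, contrary to Lemma \ref{top}. The only fractional monomial is therefore $(zw)^{d/2}$. Any other monomial has an integer exponent, which must be zero because both exponents exceed $-1$. So
\be\label{three}
V=w^d+c_0(zw)^{d/2}+z^d,\qquad H^*=T+w^d .
\ee

\subsection{The Integrals of $H^*$}

The Hamiltonian $H^*$ is superintegrable, with integrals
$$
p_z,\qquad E=H^*,\qquad K=zp_z^2-Ew+\frac{w^{d+1}}{d+1}.
$$
In the variables $z,w,p_z,E$, its flow is
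$$
D=D_0+\frac{E}{p_z}\,\pa_z,\qquad D_0=p_z\pa_w-\frac{w^d}{p_z}\,\pa_z .
$$
If a nonzero finite sum of monomials is annihilated by $D$ or by $D_0$, its lowest power of $z$ is $z^0$. The exponents of $z$ in $I^*$ are integers, so $I^*$ is polynomial in $z$. It is therefore a polynomial in $K,E$ and $p_z^{\pm1}$.

The scaling $(z,p_z,p_w)\mapsto(\lambda^2z,p_z/\lambda,\lambda p_w)$ fixes $K$ and $E$, and multiplies $I^*$ by $\lambda^q$, where $q=a_1+b_2-b_1>0$. Hence
$$
I^*=p_z^{-q}R(K,E).
$$
By homogeneity, $(d+1)i+dj$ has the same value for all terms $K^iE^j$ of $R$, so $j$ increases with $i$. Since $K$ has leading term $p_zL$, the degree of $R$ in $K$ is $a_1\leq q$. Let $K^{i_0}$ be the lowest power of $K$ in $R$.

Take $p_w=0$ and $w=w_0=e^{2\pi ij/d}$, with $j\in\Z$, on the sheet where $w^d=1$. Then $E=1$ and $K=zp_z^2-\frac{d}{d+1}w_0$. As $I^*$ has no pole at $p_z=0$, the polynomial $R(K,1)$ vanishes to order at least $q/2$ at $K=-\frac{d}{d+1}w_0$. Thus $w_0$ takes at most two values, and
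\be\label{s}
d=-2/s\quad\mbox{for an integer }s\geq3,\qquad i_0\leq q/2 .
\ee
For $d=-\frac23$ there are two values, so $a_1=q\geq2$ and $b_1=b_2\geq1$. This gives $N\geq4$ in that case.

\subsection{The Next Monomial}

Let $Y=z^{\alpha'}w^{\beta'}$ be $(zw)^{d/2}$ if $c_0\neq0$, and $z^d$ otherwise. Let $I'$ consist of the terms of $I$ whose excess is $\ell-(\alpha'-\beta')$ below the largest, and whose exponents of $z$ lie in $\alpha'+\Z$. It contains no logarithms, because logarithmic terms of this excess can only involve powers of $H^*$. By (\ref{chain}), $DI'$ is a nonzero multiple of $\{I^*,Y\}$.

We have
$$
\{p_z,Y\}=-\alpha'Y/z,\quad \{E,Y\}=-DY,\quad \{K,Y\}=D(wY)-(2\alpha'+1)p_zY .
$$
It follows that
$$
p_z^{1-q}\,Y\left(\frac{q\alpha'R}{zp_z^2}-(2\alpha'+1)R_K\right)=DI'',
$$
where $I''$ is polynomial in $E$ and again has its exponents of $z$ in $\alpha'+\Z$. Since $\alpha'\notin\Z$, the operator $D_0$ is injective on such functions. The lowest power of $E$ on the left is therefore also the lowest in $I''$, and its coefficient is a $D_0$-derivative.

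Evaluate this coefficient on the orbit of $D_0$ given by $p_z=1$, $z=1-u$, where $u=w^{d+1}/(d+1)$. We find that
$$
u^{\gamma-1}(1-u)^{\alpha'-1}\big(q\alpha'-(2\alpha'+1)i_0(1-u)\big)\,du,\qquad \gamma=\frac{\beta'+1}{d+1}>1,
$$
is the differential of a finite sum of terms $u^\sigma(1-u)^\tau$. Its Pochhammer integral must vanish, so
$$
\frac{q(\alpha'+\gamma)-(2\alpha'+1)i_0}{\Gamma(1-\gamma)\,\Gamma(-\alpha')\,\Gamma(\alpha'+\gamma+1)}=0 .
$$
The numerator is positive, because $-1<\alpha'<0$, $\gamma>1$ and $0\leq i_0\leq q/2$. Hence $\gamma$ is an integer.

If $c_0\neq0$, then $\gamma=(s-1)/(s-2)$, so $s=3$. If $c_0=0$, then $\gamma=s/(s-2)$, so $s=3$ or $4$. Thus either $d=-\frac23$, which is case (c), or $d=-\frac12$ and $c_0=0$, which is case (a) with $\nu=1$.

\section{Potentials of Degree $d>0$}\label{sect-pos}

\subsection{The Power of the Angular Momentum}

\begin{lemma}\label{a1}
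If $d>0$, then $a\leq1$.
\end{lemma}

\begin{pf}
Let $a\geq1$ and $\epsilon=\rho^d/p_\rho^2$. Then $I/(\rho^ap_\rho^N)$ is a polynomial in $p_\theta/(\rho p_\rho)$ and $\epsilon$, with coefficients depending on $\theta$. At $\epsilon=0$ it vanishes to order $a$ at $p_\theta=0$. Counted with multiplicity, $I=0$ therefore has exactly $a$ Puiseux roots of the form
$$
p_\theta=\Lambda=\rho p_\rho\sum_{\kappa>0}\lambda_\kappa(\theta)\,\epsilon^\kappa .
$$
Each root is invariant under the flow, so
$$
p_\rho\Lambda_\rho+\rho^{-2}\Lambda\Lambda_\theta+(\rho^{-3}\Lambda^2-V_\rho)\Lambda_{p_\rho}=-V_\theta .
$$
Suppose that two roots differ, with leading difference $\lambda(\theta)\rho p_\rho\epsilon^\kappa$. Subtracting their equations gives $(1+d\kappa)\lambda=0$, which is impossible. So there is a single root, of multiplicity $a$.

Factorise $I$ as a polynomial in the momenta, over the meromorphic functions of position. Let $G$ be the product of the distinct irreducible factors of multiplicity exactly $a$. It vanishes on our root, and its leading term divides $L^aQ$. We can therefore normalise this term to be $L$ times a polynomial in $p_z,p_w$ with constant coefficients.

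As a factor of an integral, $G$ satisfies $\dot G=\Theta G$, with $\Theta$ of degree at most one in the momenta. Like $I$, it is even or odd, so $\Theta$ is homogeneous of degree one. The leading term of $G$ is annihilated by $X$, so $\Theta=0$. Thus $G$ is an integral of degree at most $N/a$ which is not a polynomial in $H$. Minimality gives $a=1$.
\end{pf}

\subsection{The Leading Term}

From here on, $(\xi,\eta)$ are the parabolic coordinates of case (a).

\begin{lemma}\label{b1}
We have $a=1$ and $b\leq1$. If $b=1$, then $2d\in\Z$ and $V=P(\xi,\eta)/(\xi^2+\eta^2)$, where $P$ is a homogeneous polynomial of degree $\nu=2d+2$.
\end{lemma}

\begin{pf}
For the last statement it is enough to show that all exponents in (\ref{Vzw}) lie in $\frac12\Z$. They are then at least $-\frac12$, so $\sqrt{zw}\,V$ is a polynomial in $\sqrt z$ and $\sqrt w$.

Suppose first that $V$ contains a fractional class. Lemmas \ref{period} and \ref{a1} give $a=1$ and $f=cQ^{d+1}$. Since $(d+1)b\leq\ell<d+2$, we have $b\leq1$. If $b=1$, then $d$ is an integer, and the frequencies of each fractional class are congruent to $d+1$ modulo $2$. All exponents then lie in $\frac12\Z$.

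Otherwise every monomial has a nonnegative integer exponent. As $V$ is not a polynomial, $d\notin\Z$ and
$$
V=V_++\overline{V_+},\qquad V_+=\sum_{0\leq j<d+1}\gamma_j\binom dj z^{d-j}w^j .
$$
The periods of $V$ now vanish, and we must go to second order. The monomials of $V$ are the Taylor coefficients in $\sigma$ and $\tau$ of $(z+\sigma w)^d$ and $(w+\tau z)^d$. We obtain a solution of $XS=V$ by taking the same combination of the Taylor coefficients of
\be\label{S}
\frac{(z+\sigma w)^{d+1}}{(d+1)(p_w+\sigma p_z)}\qquad\mbox{and}\qquad\frac{(w+\tau z)^{d+1}}{(d+1)(p_z+\tau p_w)}.
\ee
A finite sum of monomials annihilated by $X$ is polynomial in $z,w$. Since $a+d\notin\Z$, equations (\ref{chain}) give $I_1=-\{I_0,S\}$. By the Jacobi identity,
$$
\{I_0,\{S,V\}\}=X\big(2I_2-\{\{I_0,S\},S\}\big).
$$
Also $XS_{p_z}=-S_w$ and $XS_{p_w}=-S_z$, so $\{S,V\}$ equals $-2S_zS_w$ modulo an $X$-derivative. Lemma \ref{period} therefore applies to $Y=S_zS_w$.

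By (\ref{beta}), only the cross terms between the two functions (\ref{S}) have a period. Their generating function is
$$
\frac{(1+\sigma\tau)(z+\sigma w)^d(w+\tau z)^d}{(p_w+\sigma p_z)(p_z+\tau p_w)}.
$$
Its period is found from (\ref{beta}) with $z+\sigma w$ and $w+\tau z$ in place of $z$ and $w$, which replaces $L$ by $(1-\sigma\tau)L$. So $\oint Y\,dt$ is a nonzero constant times $L^{2d+1}f(\phi)$, where
\begin{align}
f&=\sum_{j,j'}\kappa_{jj'}\,\gamma_j\bar\gamma_{j'}\,e^{2i(j'-j)\phi},\label{f2}\\
\sum_{j,j'}\kappa_{jj'}\sigma^j\tau^{j'}&=\frac{(1+\sigma\tau)(1-\sigma\tau)^{2d+1}}{(1+\sigma)^{d+2}(1+\tau)^{d+2}} .\nonumber
\end{align}
Euler's transformation of the hypergeometric series gives
$$
\sum_j\kappa_{jj}u^j=(1+u)(1-u)^{2d+1}\,{}_2F_1(d+2,d+2;1;u)=\frac{1+u}{(1-u)^2}\sum_i\binom{d+1}{i}^2u^i .
$$
Every $\kappa_{jj}$ is thus positive, so $f$ has positive mean and is not zero.

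It follows that $a=1$ and $f=cQ^{2d+1}$. By (\ref{f2}), the highest frequency $(2d+1)b$ is an even integer less than $2d+2$. Hence $b\leq1$, and $b=1$ implies $d\in\frac12+\Z$.
\end{pf}

\subsection{Expansion about a Radial Orbit}

Shift $\theta$ so that $|W|$ has its maximum at $\theta=0$, and normalise $W(0)=1$. Then
$$
V=x^d+\tfrac12\lambda x^{d-2}y^2+\cdots,\qquad \lambda=d+W''(0)\leq d .
$$
We expand $I$ in powers of $y$ and $p_y$. A dot now denotes the derivative along the radial motion, whose energy is $E=\frac12p_x^2+x^d$.

The term of order zero is an integral of this motion which vanishes at $x=0$, so it is zero. The linear term is then ${\cal U}p_y-\dot{\cal U}y$, where
$$
\ddot{\cal U}=-\lambda x^{d-2}\,{\cal U}.
$$
Here $\cal U$ is a homogeneous polynomial in $E$ and $x^d$, multiplied by $x$ if $N$ is odd and by $xp_x$ if $N$ is even. If ${\cal U}\neq0$, divide it by the highest possible power of $E$ and put $E=0$. This gives a solution $x^{1+\delta}$ with $\delta\geq0$, so $\lambda=(1+\delta)(2\delta+d)$. Since $\lambda\leq d$, we must have $\delta=0$. Thus either ${\cal U}=0$, or $N$ is odd and ${\cal U}=c\,xE^j$.

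\begin{lemma}\label{lead}
We have $b=1$, and $I_0$ is a multiple of $T^jp_\theta p_y$, where $N=2j+2$.
\end{lemma}

\begin{pf}
Suppose $b=0$. Then $N$ is odd and ${\cal U}\neq0$, so the linear term of $I$ is $cE^jp_\theta$. Let $W=1+c'\theta^g+\cdots$, with $c'\neq0$. On $p_\theta=0$ we have $I=\sum_i\theta^iG_i$, where each $G_i$ is $\rho p_\rho$ times a polynomial in $E$ and $\rho^d$. Conservation of $I$ there reads
$$
p_\rho I_\rho-d\rho^{d-1}WI_{p_\rho}=\rho^dW'I_{p_\theta}=gcc'E^j\rho^d\theta^{g-1}+O(\theta^g).
$$
So there is a first nonzero $G_i$, with $i\leq g-1$, and $\dot G_i$ is either zero or a multiple of $E^j\rho^d$. However,
$$
\frac{d}{dt}\big(\rho^{1+hd}p_\rho\big)=2(1+hd)E\rho^{hd}-(2+2hd+d)\rho^{(h+1)d},
$$
and neither coefficient vanishes. Thus $\dot G_i$ contains at least two different powers of $\rho$, which is a contradiction.

Hence $b=1$ and $N$ is even, so ${\cal U}=0$. This forces $Q$ to vanish at $p_y=0$.
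\end{pf}

The expansion of $I$ therefore starts with a quadratic term ${\cal A}p_y^2+\cdots$. This term is determined by $\cal A$, which satisfies
$$
\dddot{\cal A}+4\omega\dot{\cal A}+2\dot\omega{\cal A}=0,\qquad \omega=\lambda x^{d-2}.
$$
Now $\cal A$ is $x$ times a nonzero homogeneous polynomial of degree $j$ in $E$ and $x^d$. Let $h\leq j$ be its degree in $x^d$. As before, $x^{1+hd}$ is a solution at $E=0$, which gives
\be\label{lambda}
2\lambda=h(h+1)d^2+d-1 .
\ee

\subsection{Parabolic Coordinates}

By Lemmas \ref{b1} and \ref{lead}, $2d$ is a positive integer and $Q$ is a multiple of $\sin\phi$. There are three cases.

\paragraph{The case $d=\frac12$.}
There is no fractional class, since $d\notin\Z$. Formula (\ref{f2}) gives
$$
f=|\gamma_0|^2+\tfrac{21}{4}|\gamma_1|^2-5\,{\rm Re}\big(\gamma_1\bar\gamma_0e^{-2i\phi}\big),
$$
and this must be a nonzero multiple of $\sin^2\phi$. So $u=\gamma_1/\gamma_0$ is real and $21u^2-20u+4=0$, which gives $u=\frac23$ or $u=\frac27$.

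If $u=\frac23$, then $W$ is a multiple of
$$
{\rm Re}\,\gamma_0\big(3e^{i\theta/2}+e^{-3i\theta/2}\big)=4\,{\rm Re}\,\gamma_0\big(\cos^3\tfrac\theta2+i\sin^3\tfrac\theta2\big),
$$
which is case (a) with $\nu=3$.

If $u=\frac27$, then $W$ is a multiple of ${\rm Re}\,\gamma_0(7e^{i\theta/2}+e^{-3i\theta/2})$. The condition $W'(0)=0$ makes $\gamma_0$ real, and we have case (b). Here $\lambda=0$, so $h=1$ in (\ref{lambda}) and $N\geq4$.

\paragraph{The case $d=1$.}
The fractional part of $V$ has $f=c\sin^2\phi$, which determines it up to a constant factor. The separable potential $(\xi^4+\eta^4)/(\xi^2+\eta^2)$ is purely fractional and satisfies the same condition, so the fractional part is a multiple of it.

The rest of $V$ is linear. Since $W'(0)=0$, it is a multiple of $2x=(\xi^4-\eta^4)/(\xi^2+\eta^2)$. This is case (a) with $\nu=4$.

\paragraph{The case $d>1$.}
Now $\lambda\leq d$ forces $h=0$ in (\ref{lambda}), so $2\lambda=d-1$. Rescale $V$ so that
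$$
P=\xi^\nu+\sum_{i\geq2}c_i\,\xi^{\nu-i}\eta^i .
$$
Then $2\lambda=d-1+c_2$, so $c_2=0$. Since ${\cal A}$ is a multiple of $xE^j$, the quadratic term of $I$ is a nonzero multiple of that of $H^j(p_\eta^2-2H\eta^2)$.

Suppose that the first nonzero $c_i$ is $c_g$, with $3\leq g<\nu$. We work on $H=\frac12$, with the time of (\ref{ccm}) and the variables
$$
s=\frac{p_\xi}{\xi},\qquad u=\frac\eta\xi,\qquad v=\frac{p_\eta-\eta}{\xi}.
$$
The energy relation is
$$
\xi^{2d}=\frac{1-s^2-v^2-2uv}{2P(1,u)},
$$
and $p_x,p_y$ are polynomial in $s,v$ and analytic in $u$. By Lemma \ref{form}, $I=\xi^2\Psi(s,u,v)$, where $\Psi$ is also polynomial in $s,v$ and analytic in $u$. Up to terms of third order in $u,v$, we have $\Psi=c\,v(v+2u)$ with $c\neq0$.

On $v=0$ the equations of motion are
\begin{align*}
\dot\xi&=s\xi, & \dot s&=-d(1-s^2)+O(u),\\
\dot u&=(1-s)u, & \dot v&=-\tfrac12gc_g(1-s^2)u^{g-1}+O(u^g).
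\end{align*}
Write $\Psi(s,u,0)=\sum_i\psi_i(s)u^i$, where the $\psi_i$ are polynomials. If $i\leq g$ and all earlier coefficients vanish, conservation of $I$ gives
\be\label{psi}
-d(1-s^2)\psi_i'+\big(2s+i(1-s)\big)\psi_i=\delta_{ig}\,cgc_g(1-s^2).
\ee
The homogeneous equation has no nonzero polynomial solution, since its exponent at $s=1$ is $-1/d<0$. So $\psi_i=0$ for $i<g$.

For $i=g$, equation (\ref{psi}) shows that $\psi_g$ is nonzero and vanishes at $s=\pm1$. Its degree $e$ is therefore at least $2$. The term in $s^{e+1}$ must then cancel, which gives $g=de+2\geq\nu$. This contradiction shows that $P=\xi^\nu+c_\nu\eta^\nu$, which is case (a).

\medskip
This completes the proof of Theorem \ref{main}.

\section{Transformation to $(r,\varphi)$ Coordinates}\label{sect-polar}

We now restate Theorem \ref{main} for the Hamiltonian (\ref{ham}). Let $n\neq2$, let $U$ be a nonconstant real trigonometric polynomial, and suppose that the potential is not a polynomial in $x,y$. Up to a shift of $\varphi$ and a constant factor in $U$, the integrable cases are exactly
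$$
\begin{array}{ll}
n=m+2, & U\mbox{ arbitrary},\\[1mm]
4m=(\nu-2)(2-n),\ \ \nu=1,2,\dots,\quad & U=c_1\cos^\nu\frac{(2-n)\varphi}{4}+c_2\sin^\nu\frac{(2-n)\varphi}{4},\\[1mm]
n=2-4m, & U=7\cos m\varphi+\cos3m\varphi,\\[1mm]
n=2+3m, & U=c+\cos m\varphi .
\end{array}
$$
For the example of \cite{smp,fordy}, the restriction on the potential can be removed.

\begin{theorem}\label{cosine}
Let $m$ and $n\neq2$ be integers and let $U=-\cos\varphi$. Then (\ref{ham}) has an integral independent of $H$, polynomial in the momenta, if and only if $n=m+2$ or $(m,n)$ appears in the following table.
$$
\begin{array}{c|c|c}
(m,n) & V\mbox{, up to a factor} & \mbox{least degree of an integral}\\ \hline
(1,6),\ (-1,-2) & \rho^{-1/2}\cos(\theta/2) & 2\\
(1,0),\ (-1,4) & x & 1\\
(0,0),\ (0,4) & \cos\theta & 2\\
(1,1),\ (-1,3) & x^2-y^2 & 2\\
(2,1),\ (-2,3) & x^4-y^4 & 2\\
(1,5),\ (-1,-1) & \rho^{-2/3}\cos(2\theta/3) & 4
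\end{array}
$$
\end{theorem}

\begin{pf}
The potential is a multiple of $\rho^d\cos\ell\theta$, with $\ell=2/|2-n|$. The function $c_1\cos^\nu\chi+c_2\sin^\nu\chi$ can be a single harmonic only for $\nu=1,2,4$. These values give the first, third and second rows respectively, and case (c) gives the last. By Theorem \ref{main} there are no other non-polynomial cases with $d\neq-2$.

If $V$ is a polynomial, then $\ell$ is an integer, so $\ell=1$ or $2$. Degrees $d=1$ and $d=2$ give the second and fourth rows. For $d\geq3$ we have $k=m-n\neq0$, and $(k+2)/m=1+2/d$ is not an even integer. Thus $k$ is not of the form $-2(mp+1)$. By (\ref{chain}), any integral is polynomial in $x,y$, so the Galois obstruction of \cite[Example 2]{smp} applies. It leaves only
$$
(m,n)=(1,6),\ (-1,-2),\ (1,0),\ (-1,4),\ (2,1),\ (-2,-3),\ (2,7),\ (-2,3).
$$
Among these, only $(2,1)$ and $(-2,3)$ give a polynomial of degree at least three, and it is separable.

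Finally, only the second row is invariant under a Killing vector, so it alone has a linear integral.
\end{pf}

\begin{rem}
The first two rows are Cases 1--4 of \cite{smp}, which are the systems studied in \cite{fordy}. The fifth row contains their Cases 5 and 8. Their Cases 6 and 7, with $(m,n)=(-2,-3)$ and $(2,7)$, have no further integral polynomial in the momenta, as their Poincar\'e sections suggest.
\end{rem}

\begin{rem}
In the infinite family $k=-2(mp+1)$, $k\neq0$, left open in \cite{smp}, the only members with such an integral are $k=-2$ and $(m,k)=(\pm1,-4)$. For $(m,k)=(1,-4)$ we have
\begin{align*}
H&=\frac12\,r^5\left(p_r^2+\frac{p_\varphi^2}{r^2}\right)-r\cos\varphi,\\
F&=Hp_\varphi^2+2p_\varphi\big(rp_\varphi\cos\varphi-r^2p_r\sin\varphi\big)+\frac{2\sin^2\varphi}{r}.
\end{align*}
This system appears in neither \cite{smp} nor \cite{fordy}, and no search for quadratic integrals could find it.
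\end{rem}

\end{document}
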